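\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\<{\langle}
\def\>{\rangle}
\def\vec#1{\mathbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Optimal orienteering with unentangled spins or with local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two antiparallel spins indicate a direction better than two parallel spins, provided that they are decoded with an entangling measurement. We determine how far the advantages of this encoding and of entangling measurements extend for $N$ spins. For all sufficiently large $N$, antiparallel spins are exactly optimal among all separable states, collinear or not. For every $N$ they are optimal to within $10/(N+1)^3$ in fidelity. With separable states, giving up entangling measurements doubles the asymptotic error. With entangled states it costs nothing to leading order: we construct a protocol that measures one spin at a time and attains the ultimate infidelity $\zeta^2/N^2$, where $\zeta$ is the first zero of the Bessel function $J_0$.
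\end{abstract}

\maketitle

\textit{Introduction.---}A quantum protocol can use entanglement in its states, in its measurements, or in both. Orienteering, the transmission of a direction by means of spins, allows these resources to be compared within one task \cite{MP,GP,BRS}. Alice sends spin-$1/2$ particles to Bob, who shares no reference frame with her and must guess her direction. Two parallel spins give the fidelity $3/4$, and two antiparallel spins give $(3+\sqrt3)/6$ \cite{GP}. Under local operations and classical communication (LOCC), both values fall to $(3+\sqrt2)/6$ \cite{Massar}. Tang \textit{et al.}\ realized all three protocols with photonic quantum walks \cite{Tang}. They thereby demonstrated that antiparallel spins beat parallel spins and that entangling measurements beat local ones.

For $N$ spins, the parallel encoding has infidelity $1/(N+2)$ \cite{MP}, which LOCC attains to leading order \cite{GM,BBM02}. The best entangled encoding has infidelity $\zeta^2/N^2$ to leading order, with $\zeta\approx2.4048$, and is decoded by a joint measurement on all the spins \cite{BBBMT,PS}. Closest to the present work, Bagan, Baig, and Mu\~noz-Tapia \cite{BBM} computed the fidelity of every \emph{collinear} product state $\ket{\uparrow\downarrow\downarrow\cdots\uparrow}$. They identified the balanced state as the best of these and found its infidelity to be $1/(2N+2)+O(N^{-3})$. More recent studies concern restricted measurements on three parallel spins \cite{Yi,Zhou} and Cram\'er--Rao bounds for antiparallel probes \cite{Chang,MM,Sasmal,Aziz}.

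To our knowledge, two questions have remained open. First, can another unentangled encoding beat antiparallel spins? A product of tilted spins, rotated at random about the intended axis, is separable and points along that axis. Its components of definite magnetization are in general entangled, so Ref.~\cite{BBM} does not cover it. Second, does the ultimate precision require an entangling measurement?

Here we answer both questions in the negative for large $N$. We prove that antiparallel spins are exactly optimal among separable states. We also show that single-spin measurements can reach $\zeta^2/N^2$, including the constant. Table~\ref{tab:main} summarizes the resulting picture. Complete proofs are given in the supplement.

\begin{table}[b]
\caption{\label{tab:main}Leading term of the minimum infidelity $1-F$ with $N$ spins. Entries without a theorem number were known \cite{MP,GM,BBM02,BBBMT,PS,BBM}.}
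\begin{tabular}{c|cc}
\hline\hline
Encoding & LOCC & Any measurement\\
\hline
parallel & $1/N$ & $1/N$\\
antiparallel & $1/N$ & $1/(2N)$\\
best separable & $1/N$ (Thm.~\ref{thm:sepsep}) & $1/(2N)$ (Thm.~\ref{thm:sep})\\
best entangled & $\zeta^2/N^2$ (Thm.~\ref{thm:local}) & $\zeta^2/N^2$\\
\hline\hline
\end{tabular}
\end{table}

\bigskip
\textit{Orienteering with $N$ spins.---}Alice prepares a state $\rho$ in her own frame and wishes to indicate her $z$ axis. Bob receives $U_g\rho U_g^\dagger$, where $U_g=g^{\otimes N}$ and $g\in\mathrm{SU}(2)$ is Haar random. The target direction is $\vec n=g\vec z$. He performs a measurement $\{E_k\}$ and guesses $\vec n_k$ on outcome $k$. The average fidelity is
\begin{equation}\label{eq:F}
F=\sum_k\int dg\,\frac{1+\vec n_k\cdot g\vec z}{2}\,\mathrm{tr}(E_kU_g\rho U_g^\dagger).
\end{equation}

We call a product state \emph{antiparallel} if every spin points along $\pm\vec z$ and the numbers of up and down spins differ by at most one. Its maximum fidelity is denoted by $F_{\rm A}$. A measurement is \emph{separable} if each $E_k$ is a sum of tensor products of positive single-spin operators. This class contains LOCC.

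\bigskip
\textit{Optimal encoding with unentangled spins.---}Our first result compares antiparallel spins with every separable competitor.

\begin{theorem}\label{thm:sep}
For every $N$, every separable state and every measurement satisfy
\begin{equation}\label{eq:allN}
1-F\ge\frac{1}{2N+2+\frac{6}{2N+3}},\quad F\le F_{\rm A}+\frac{10}{(N+1)^3}.
\end{equation}
Moreover, there is an $N_0$ such that for all $N\ge N_0$, even or odd,
\begin{equation}\label{eq:exact}
F\le F_{\rm A}.
\end{equation}
The only pure product states that attain equality in \eref{eq:exact} are the antiparallel states.
\end{theorem}

The leading term $1/(2N)$ is what the quantum Cram\'er--Rao bound suggests. Exact optimality is more delicate. Tilting the spins creates a transverse mean spin $c$, which raises the mean of $\vec J^2$. This yields a gain of order $c^2/N^2$ that is cancelled by a loss of the same order, and the outcome is decided at order $c^2/N^3$.

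The proof has two parts. An uncertainty relation gives \eref{eq:allN} and forces any competitor to be nearly collinear. An operator inequality that is saturated by every collinear state then shows that every small tilt lowers the fidelity.

The same uncertainty relation limits protocols that use no entanglement at either end.

\begin{theorem}\label{thm:sepsep}
For every $N$, every separable state and every separable measurement satisfy
\begin{equation}\label{eq:sepsep}
1-F\ge\frac{1}{N+2+\frac{6}{N+3}}.
\end{equation}
In particular, $F<F_{\rm A}$ for all $N\ge3$.
\end{theorem}

LOCC attains $1/N$ to leading order \cite{GM,BBM02}. Entangling measurements therefore reduce the asymptotic error by exactly a factor of two when the best separable encodings are compared.

\bigskip
\textit{Realization of the ultimate precision via local measurements.---}This advantage disappears when Alice may entangle her spins.

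\begin{theorem}\label{thm:local}
There are pure states of $N$ spins and adaptive sequences of single-spin projective measurements for which
\begin{equation}\label{eq:local}
\lim_{N\to\infty}N^2(1-F)=\zeta^2 .
\end{equation}
\end{theorem}

No state and no measurement can give a smaller limit \cite{BBBMT,PS}. Every transmitted spin is counted in $N$ and undergoes the unknown rotation. Bob needs no entangling gate and sends no message to Alice.

The protocol has three steps. First, Bob measures $o(N)$ spins and learns $g$ to an accuracy slightly worse than $1/N$. This step uses Greenberger--Horne--Zeilinger (GHZ) states of increasing size, as in multiscale phase estimation \cite{RG,Higgins}. A small unknown rotation vector $\vec x$ remains.

Second, almost all the spins act as a sensor that is entangled with a small register,
\begin{equation}\label{eq:state}
\ket\Psi=\sum_{\vec q}A_{\vec q}\ket{\vec q}\ket{\Phi_{\vec q}} .
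\end{equation}
Here $\vec q$ runs over the lattice points of a disk, and $\ket{\Phi_{\vec q}}$ is a product of equatorial spins whose mean total spin is proportional to $\vec q$. The residual rotation gives each branch a phase proportional to $\vec x\cdot\vec q$. Bob measures every sensor spin along his estimate of the $z$ axis. Since all the spins are equatorial, the outcomes reveal almost nothing about $\vec q$, and the phases pass coherently to the register.

Third, Bob Fourier transforms the register and reads it out. He does so by single-spin measurements on a cluster state \cite{RB} that Alice has attached to it. Cluster states were used for metrology in Ref.~\cite{Friis}, with a polynomial overhead in auxiliary qubits. Here the overhead is only $o(N)$, because the second step compresses the signal into $O(\log N)$ qubits. The constant $\zeta^2$ arises as the lowest Dirichlet eigenvalue of the disk, as it does in two-component field sensing with unrestricted measurements \cite{GD}.

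\bigskip
\textit{Summary.---}For large $N$, antiparallel spins are the best of all unentangled encodings of a direction. Entangling measurements halve the asymptotic error of unentangled encodings, but they are not needed to reach the ultimate asymptotic precision.

We have not computed $N_0$. For $3\le N<N_0$ our results give only the near-optimality in \eref{eq:allN}, and we conjecture that \eref{eq:exact} holds there too. Theorem~\ref{thm:local} is asymptotic and assumes noiseless spins. The exact performance of local measurements at a given finite $N$ remains open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Optimal orienteering with unentangled spins or with local measurements: Supplement}
\end{center}

Sections~\ref{sec:unc} and \ref{sec:col} prove the bounds that hold for every $N$. Sections~\ref{sec:op} and \ref{sec:exact} prove exact optimality, and Sec.~\ref{sec:local} proves Theorem~\ref{thm:local}. Throughout,
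\[
\nu=N/2,\qquad s=\nu+1,\qquad C=2F-1,\qquad C_{\rm A}=2F_{\rm A}-1 .
\]
The total spin is $\vec J$, and $Q=\vec J^2=j(j+1)$. Since $F$ is linear in $\rho$, it suffices to prove Theorems~\ref{thm:sep} and \ref{thm:sepsep} for a pure product state $\psi$. Its Bloch vectors are denoted by $\vec a_i$, and its total tilt is
\[
\delta=\sum_i(a_{ix}^2+a_{iy}^2).
\]

\section{An uncertainty relation for orienteering}\label{sec:unc}

\subsection{The wave function of a protocol}

Write $\vec n_k=g_k\vec z$ and define the vector-valued function
\begin{equation}\label{eq:f}
f(g)=\bigoplus_k\sqrt{E_k}\,U_{g_kg}\ket\psi
\end{equation}
on $\mathrm{SU}(2)$. By invariance of the Haar measure and $\sum_kE_k=1$, the map $\psi\mapsto f$ is an isometry. It turns $U_h$ into the right translation $f(g)\mapsto f(gh)$, whose generators we also call $\vec J$. Every function of $\vec J$ thus has the same expectation in $f$ as in $\psi$.

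Let $\vec r$ denote multiplication by the unit vector $g^{-1}\vec z$. Substituting $g\to g_kg$ in \eref{eq:F} gives
\begin{equation}
C=\<f|r_z|f\>.
\end{equation}
The operator $\vec r$ is a vector operator, $[J_a,r_b]=\rmi\epsilon_{abc}r_c$. The operator $B=\vec r\cdot\vec J$ generates left translations about $\vec z$. It commutes with $\vec J$ and $\vec r$, and on the spin-$j$ subspace its eigenvalues are $b=-j,\dots,j$.

\subsection{The inequality}

The following lemma is a weighted variant of the uncertainty relation on the sphere of Ref.~\cite{NW}.

\begin{lemma}\label{lem:unc}
Let $f$ be a normalized Lipschitz function. Put $V=\mathrm{Var}J_x+\mathrm{Var}J_y$ and $c_z=\<J_z\>$. For every $a>0$,
\begin{equation}
1-\<r_z\>\ge\frac{2a-V+c_z^2/(4V)}{a\left(2a+1+\frac{3}{4a+3}\right)},
\end{equation}
where $c_z^2/V$ is read as $0$ if $V=0$.
\end{lemma}

\begin{proof}
Put $y=1-r_z$, $p=a/(4a+3)$, and $G_\pm=(r_x\pm\rmi r_y)(1+py)$. Then
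\begin{align*}
[J_+,G_-]&=2-(2-4p)y-3py^2,\\
G_+G_-&=y(2-y)(1+py)^2\le2y-(1-4p)y^2 .
\end{align*}
We have $\|(J_\mp-\<J_\mp\>)f\|^2=V\pm c_z$. The Cauchy--Schwarz inequality therefore gives
\[
a\<[J_+,G_-]\>\le a\left(\sqrt{V+c_z}+\sqrt{V-c_z}\right)\<G_+G_-\>^{1/2}\le W+a^2\<G_+G_-\>,
\]
where $W=(V+\sqrt{V^2-c_z^2})/2\le V-c_z^2/(4V)$. The terms in $y^2$ cancel because $a(1-4p)=3p$. What remains is $2a-W\le(2a^2+a+3p)\<y\>$.
\end{proof}

A product state has $V=\nu-\delta/4$. Taking $a=\nu$ yields
\begin{equation}\label{eq:coarse}
1-C\ge\frac{1+\delta/(2N)+c_z^2/N^2}{N+1+\frac{3}{2N+3}},
\end{equation}
which implies the first inequality in \eref{eq:allN}.

\subsection{Separable measurements}

We use the Fisher information argument of Gill and Massar \cite{GM}. After refining the outcomes, each $E_k$ is proportional to a product of projectors with Bloch vectors $\vec e_{ki}$. The outcome probabilities are $P_k(g)\propto\prod_i(1+\vec e_{ki}\cdot g\vec a_i)$. For almost every $g$, the Fisher information summed over the three rotation axes is
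\[
I=\sum_kP_k\Bigl|\sum_i\vec v_{ki}\Bigr|^2,\qquad \vec v_{ki}=\frac{g\vec a_i\times\vec e_{ki}}{1+\vec e_{ki}\cdot g\vec a_i}.
\]
A cross term between two spins vanishes after summation over $k$, since it becomes the trace of a tensor product with traceless factors. Also, $|\vec v_{ki}|^2=(1-\vec e_{ki}\cdot g\vec a_i)/(1+\vec e_{ki}\cdot g\vec a_i)$, so $P_k|\vec v_{ki}|^2$ is the probability of outcome $k$ when spin $i$ is reversed. Each diagonal term therefore sums to $1$, and $I=N$.

Now consider $h(g)=\bigoplus_k\sqrt{P_k(g_kg)}$. It is real, normalized, and Lipschitz, with $\<h|r_z|h\>=C$ and $V\le\sum_a\|J_ah\|^2=N/4$. Lemma~\ref{lem:unc} with $a=N/4$ gives \eref{eq:sepsep}.

\section{Collinear spins}\label{sec:col}

Consider $\nu+\mu$ up spins and $\nu-\mu$ down spins, with $\mu\ge0$. The total spin $j=\mu,\dots,\nu$ has probability $(2j+1)u_j^2$, where
\[
u_j=\left[\frac{(\nu+\mu)!\,(\nu-\mu)!}{(\nu-j)!\,(\nu+j+1)!}\right]^{1/2}.
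\]
By Refs.~\cite{BBBMT,BBM}, the maximum of $C$ over measurements is
\begin{equation}\label{eq:Cmu}
C_\mu=\sum_{j=\mu}^{\nu}\frac{(2j+1)\mu^2}{j(j+1)}u_j^2+2\sum_{j=\mu+1}^{\nu}\frac{j^2-\mu^2}{j}u_{j-1}u_j ,
\end{equation}
where the first sum is absent for $\mu=0$. Setting $u_s=0$ and completing squares, we obtain
\begin{equation}\label{eq:w}
1-C_\mu=\sum_{j=\mu+1}^{s}\frac{j^2-\mu^2}{j}(u_{j-1}-u_j)^2=\sum_{j=\mu+1}^{s}\frac{w_j}{s+\sqrt{s^2-j^2}},\qquad
w_j=\frac{2j(j^2-\mu^2)(\nu+\mu)!(\nu-\mu)!}{(s-j)!\,(s+j)!}.
\end{equation}

The sum $\sum_{j>\mu}2j/[(s-j)!(s+j)!]$ telescopes to $1/[(s-\mu-1)!(s+\mu)!]$. Here reciprocal factorials of negative integers are zero. Writing $j^2-\mu^2=(s^2-\mu^2)-(s^2-j^2)$ then gives
\[
\sum_{j>\mu}\frac{2j(j^2-\mu^2)}{(s-j)!(s+j)!}=\frac{1}{(s-1+\mu)!\,(s-1-\mu)!}.
\]
Hence $w$ is a probability distribution. The same identity with $s-1$ and $s-2$ in place of $s$ shows that, under $w$, the variable $j^2$ has mean $N+1+\mu^2$ and variance $2(\nu^2-\mu^2)$.

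When $\mu$ is raised to $\mu+1$, the weights are multiplied by a nonconstant increasing function of $j$, proportional to $[j^2-(\mu+1)^2]/(j^2-\mu^2)$. The function averaged in \eref{eq:w} is strictly increasing. Therefore
\begin{equation}\label{eq:mono}
C_{\mu+1}<C_\mu .
\end{equation}
The maximum $C_{\rm A}$ thus occurs only at $\mu\in\{0,1/2\}$, in agreement with Ref.~\cite{BBM}.

For these $\mu$, the means of $j^2$ and $j^4$ are at most $2s$ and $6s^2$. The power series of $1/(1+\sqrt{1-x})$ has positive coefficients that sum to $1$, so this function is at most $1/2+x/8+3x^2/8$ on $[0,1]$. It follows that
\begin{equation}\label{eq:CA}
1-C_{\rm A}\le\frac1{N+2}+\frac1{(N+2)^2}+\frac{18}{(N+2)^3}\le\frac1{N+1}+\frac{17}{(N+2)^3}.
\end{equation}
By \eref{eq:coarse}, every product state has $1-C\ge(N+1)^{-1}-\frac32(N+1)^{-3}$. This proves the second inequality in \eref{eq:allN}.

For $N\ge3$, \eref{eq:sepsep} implies $1-F\ge1/(N+3)$. On the other hand, $1-F_{\rm A}<1/(N+3)$. This follows from \eref{eq:CA} for $N\ge4$ and from $F_{\rm A}=38/45$ for $N=3$. Theorem~\ref{thm:sepsep} is proved.

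\section{An operator inequality saturated by collinear spins}\label{sec:op}

Define
\[
T(x)=\sqrt{\frac{s-x}{s+x}},\qquad R(x)=\frac{1-T(x)}{x},\qquad R(0)=\frac1s,
\]
and the following functions of $j$:
\[
\Lambda=\frac{jT(-j)+(j+1)T(j+1)}{2j+1},\qquad
\kappa=\frac{T(-j)-T(j+1)}{2j+1},\qquad
\eta=\frac{R(-j)-R(j+1)}{2j+1}.
\]
Since $u_j=T(j)u_{j-1}$, \eref{eq:Cmu} can be rewritten as
\begin{equation}\label{eq:tight}
C_\mu=\<\Lambda-\mu^2\eta\>_0,
\end{equation}
where $\<\cdot\>_0$ is the expectation in the collinear state. Operator inequalities below are inequalities of quadratic forms on the subspace $j\in\{\nu,\nu-1,\dots\}$, which contains $f$.

\begin{lemma}\label{lem:op}
On each eigenspace $B=b$, and for every unit vector $\vec u$,
\begin{equation}\label{eq:op}
\vec u\cdot\vec r\le\Lambda-b\eta\,\vec u\cdot\vec J-\kappa\,|\vec u\cdot\vec J-b| .
\end{equation}
\end{lemma}

\begin{proof}
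Adjoin an auxiliary qubit, and put $S=\vec r\cdot\bm\sigma$ and $K=1+\vec J\cdot\bm\sigma$. These operators are familiar from the Dirac equation in a monopole field \cite{KYG}. On spin $j$, the operator $K$ has the eigenvalue $j+1$ and, if $j>0$, the eigenvalue $-j$. Thus $K$ is invertible, $|K|\ge|b|$, and
\[
T(K)=\Lambda-\kappa\,\vec J\cdot\bm\sigma,\qquad R(K)=\kappa-\eta\,\vec J\cdot\bm\sigma .
\]
We have $S^2=1$. The identity $\vec r\times\vec J+\vec J\times\vec r=2\rmi\vec r$ gives $SK+KS=2b$. Hence $S'=S-b/K$ anticommutes with $K$, and $S'^2=1-b^2/K^2$.

Decompose a vector $v$ into eigenvectors $v_x$ of $K$, with $-\nu\le x\le s$. The operator $S'$ connects only $x$ and $-x$, and $v_{-s}=0$. Using $T(x)T(-x)=1$ and the arithmetic--geometric mean inequality, we find for either sign
\[
|\<v|S'|v\>|\le\sum_{|b|<x\le\nu}2\sqrt{1-b^2/x^2}\,\|v_x\|\|v_{-x}\|\le\sum_x(1\mp b/x)T(x)\|v_x\|^2 .
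\]
This implies $\pm[S-bR(K)]\le T(K)$. Taking the auxiliary qubit to have Bloch vector $\pm\vec u$ gives
\[
\vec u\cdot\vec r\le\Lambda-b\eta\,\vec u\cdot\vec J\mp\kappa(\vec u\cdot\vec J-b).
\]
Both sides commute with $\vec u\cdot\vec J$, so the better sign may be chosen on each of its eigenspaces.
\end{proof}

We also need expansions for large $N$. Write $\widetilde O(N^{-l})$ for a function of $j$ that is bounded in modulus by a constant times $N^{-l}(1+Q/N)^k$, for some fixed $k$. Put $\eta'=\kappa/(2s)$. Then
\begin{equation}\label{eq:exp}
\begin{aligned}
\Lambda&=1-\frac1s+\frac{1+Q}{2s^2}-\frac{Q}{s^3}+\frac{3Q^2}{8s^4}+\widetilde O(N^{-3}),\\
\kappa&=\frac1s-\frac1{2s^2}+\frac{Q}{2s^3}+\widetilde O(N^{-3}),\qquad
\eta,\ \eta'=\frac1{2s^2}+\widetilde O(N^{-3}).
\end{aligned}
\end{equation}

To see this, expand $T(x)=\sum_k\tau_k(x/s)^k$. The coefficients are $1,-1,\frac12,-\frac12,\frac38,-\frac38,\dots$, and $|\tau_k|\le1$. With $\alpha_k=[(j+1)^k-(-j)^k]/(2j+1)$ we have
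\[
\Lambda=\sum_{k\ge0}\tau_k\alpha_{k+1}s^{-k},\qquad\kappa=-\sum_{k\ge1}\tau_k\alpha_ks^{-k},\qquad\eta=\sum_{k\ge2}\tau_k\alpha_{k-1}s^{-k}.
\]
Here $\alpha_1,\dots,\alpha_6$ equal $1$, $1$, $1+Q$, $1+2Q$, $1+3Q+Q^2$, $1+4Q+3Q^2$, and $|\alpha_k|\le(j+1)^{k-1}$. This proves \eref{eq:exp} for $j\le s/3$. For $j>s/3$ it holds automatically, because $Q/N$ is then of order $N$ and $0\le T(j+1)\le T(-j)\le\sqrt{2s}$.

The same series and bounds, together with $-T'\ge1/(4s)$, give
\begin{equation}\label{eq:unif}
\kappa\ge\frac1{4s},\qquad \eta,\eta'=O(N^{-3/2})\ \text{ for all }j,\qquad \eta,\eta'=\frac{2+o(1)}{N^2}\ \text{ for }j\le N^{3/5}.
\end{equation}

\section{Exact optimality of antiparallel spins}\label{sec:exact}

Suppose that a product state $\psi$ and a measurement achieve $C\ge C_{\rm A}$. Equations~(\ref{eq:coarse}) and (\ref{eq:CA}) force $\delta=O(1/N)$ and $c_z=O(1)$. All implied constants in this section are absolute, and $N$ is large.

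Move each spin to the nearer pole, and let $\mu$ be the magnetization of the resulting collinear state. Then $|c_z-\mu|\le\delta/2$. Rotating $\psi$ by $\pi$ about $\vec x$ and reversing all guesses leaves $C$ unchanged, and so does rotating $\psi$ about $\vec z$. We may therefore assume $\mu\ge0$ and $\<\vec J\>=(c,0,c_z)$ with $c\ge0$. In summary,
\begin{equation}\label{eq:loc}
\delta=O(1/N),\qquad\mu=O(1),\qquad c^2\le N\delta/4=O(1).
\end{equation}
We shall prove that
\begin{equation}\label{eq:goal}
C\le C_\mu-\frac{\delta}{50N^2}.
\end{equation}
Together with \eref{eq:mono}, this forces $\delta=0$, $\mu\in\{0,1/2\}$, and $C=C_{\rm A}$, which completes the proof of Theorem~\ref{thm:sep}.

\subsection{Two tilted axes}

Put
\[
t=\frac cs,\qquad\lambda=\frac{\mu}{2s},\qquad M=\sqrt{1+\frac{t^2}{1-\lambda^2}},\qquad
\vec u_\pm=\frac{(\pm t,\,0,\,1\pm\lambda M)}{M\pm\lambda}.
\]
Then $t,\lambda=O(1/N)$ and $t^2\le\delta/N$. The $\vec u_\pm$ are unit vectors, and $\vec z=\frac12\sum_\pm(M\pm\lambda)\vec u_\pm$.

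Add the inequalities (\ref{eq:op}) for $\vec u_\pm$ with these weights. Use $|x|=\pm x+2h_\pm(x)^2$, where $h_\pm(x)=\sqrt{\max(\mp x,0)}$. The result is
\begin{equation}\label{eq:tilt}
r_z\le M\Lambda-t\kappa J_x-b\eta J_z-\lambda\kappa(MJ_z-b)-\kappa\Pi,\qquad
\Pi=\sum_\pm(M\pm\lambda)\,h_\pm(\vec u_\pm\cdot\vec J-b)^2 .
\end{equation}

The functions $h_\pm$ change by at most $1$ between consecutive integers, so $\|[J_y,h_\pm(J_z-b)]\|\le j+1$ on spin $j$. Each $\vec u_\pm$ is obtained from $\vec z$ by a rotation about the $y$ axis through an angle of modulus at most $(1+o(1))t$. Therefore
\[
\|h_\pm(\vec u_\pm\cdot\vec J-b)-h_\pm(J_z-b)\|\le(1+o(1))\,t(j+1).
\]
Hermitian operators satisfy $2X^2\ge Y^2-2\|X-Y\|^2$. Since $M\pm\lambda\ge2/3$, we get $3\Pi\ge|J_z-b|-5t^2(j+1)^2$. Also $\Pi\ge0$, so
\begin{equation}\label{eq:pen}
\kappa\Pi\ge\omega\left[\,|J_z-b|-5t^2(j+1)^2\right]\qquad\text{whenever }0\le\omega\le\kappa/3 .
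\end{equation}

\subsection{Elimination of the measurement}

The distribution of $b$ depends on Bob's measurement, so we need a bound that does not involve $b$. Put $d=J_z-\mu$ and $e=b-\mu$. Both take integer values. Since $\lambda\kappa=\mu\eta'$, \eref{eq:tilt} reads
\begin{equation}\label{eq:split}
r_z\le M\Lambda-t\kappa J_x-\mu^2\eta-\mu(\eta+\eta')d-\mu(M-1)\eta'J_z+\mathcal E,\qquad
\mathcal E=e[\mu(\eta'-\eta)-\eta d]-\kappa\Pi .
\end{equation}
We claim that, for every $b$,
\begin{equation}\label{eq:E}
\mathcal E\le-\frac{|d|-5t^2(j+1)^2}{10N^2}+O(N)\,(d^2+t^2)\,\mathbf 1_{j>N^{3/5}} .
\end{equation}

For $e=0$ this is \eref{eq:pen} with $\omega=1/(10N^2)$. For $e\ne0$ take $\omega=N^{-4/3}$, which \eref{eq:unif} allows. There are two cases.

If $j\le N^{3/5}$, write $-\eta ed=-\eta e^2-\eta e(d-e)$. In this range $\eta|e|=O(N^{-7/5})=o(\omega)$. Both $\mu(\eta'-\eta)$ and $\omega t^2(j+1)^2$ are $o(N^{-2})$. Since $|e|\ge1$,
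\[
\mathcal E\le-\frac{2-o(1)}{N^2}e^2-(1-o(1))\,\omega|d-e|\le-\frac{|e|+|d-e|}{N^2}\le-\frac{|d|}{N^2}.
\]

If $j>N^{3/5}$, then \eref{eq:unif} gives $|\mu(\eta'-\eta)|\le\omega$ and $\eta e=O(1)$. Hence
\[
\mathcal E\le\omega(|e|-|d-e|)+O(1)|d|+O(N)t^2\le O(1)|d|+O(N)t^2 .
\]
As $|d|\le d^2$, the claim follows.

After inserting \eref{eq:E}, the right side of \eref{eq:split} is a function of $\vec J$ alone. Its expectation can therefore be evaluated in $\psi$.

\subsection{Expectation values near a collinear state}

Let $G=\widetilde O(1)$ be a function of $j$. Then
\begin{equation}\label{eq:rem}
\<G\>=O(1),\qquad\<G\>-\<G\>_0=O(\delta),\qquad\<GJ_x\>=O(\sqrt{N\delta}),\qquad\<|G|d^2\>=O(\delta).
\end{equation}
To prove this, write $\psi=\sum_l\psi_l$, where $\psi_l$ has $l$ spins flipped relative to the collinear state. The flip probabilities sum to a number between $\delta/4$ and $\delta/2$. Thus $\|\psi_0\|^2=1-O(\delta)$ and $\|\psi_l\|^2\le\delta^l/l!$.

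Each $J_a$ changes $l$ by at most one and has norm $O(\sqrt{N(l+1)})$ on the $l$-flip subspace. So $G$ has norm $O((l+1)^k)$ there, for some fixed $k$, while $d$ preserves that subspace and has norm at most $l$. Conservation of $J_z$ gives $\<\psi_0|G|\psi_1\>=0$ and $\<\psi_0|GJ_x|\psi_0\>=0$. Summing the remaining terms proves \eref{eq:rem}. The one-flip term alone gives
\begin{equation}\label{eq:d}
\<|d|\>\ge\delta/4-O(\delta^2).
\end{equation}

Three moments are needed more precisely:
\begin{equation}\label{eq:mom}
\<Q\>=\nu+c^2+c_z^2,\qquad\<Q^2\>-\<Q^2\>_0=4\nu c^2+O(N\delta),\qquad\<QJ_x\>=2\nu c+O(\sqrt{N\delta}).
\end{equation}
The first holds because each pure spin has total variance $1/2$. For the others, expand $\sum_{a,a'}\<J_aJ_aJ_{a'}J_{a'}\>$ and $\sum_a\<J_aJ_aJ_x\>$ in cumulants, keeping the order of the operators within each cumulant.

For a product state each cumulant is a sum of single-spin polynomials in $\vec a_i$. The first cumulants are $O(1)$ by \eref{eq:loc}, and the higher ones are $O(N)$. By symmetry under a $\pi$ rotation about $\vec z$, a cumulant with an even number of transverse indices differs from its collinear value by $O(\delta)$. One with an odd number vanishes for the collinear state and is $O(\sqrt{N\delta})$ for $\psi$. The second cumulants $\Gamma_{aa'}$ satisfy $\mathrm{tr}\,\Gamma=\nu$ and $\Gamma_{xx}=\nu/2+O(\delta)$.

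In $\<Q^2\>$ the odd cumulants occur in pairs. Every term therefore changes by $O(N\delta)$, except those made of two factors $\<J_x\>$ and one second cumulant. These sum to $c^2(2\,\mathrm{tr}\,\Gamma+4\Gamma_{xx})$. In $\<QJ_x\>$ every term contains an odd cumulant. All terms are $O(\sqrt{N\delta})$, except $c(\mathrm{tr}\,\Gamma+2\Gamma_{xx})$. This proves \eref{eq:mom}.

\subsection{Completion of the proof}

Write $\simeq$ for equality up to $O(\delta/N^3)$. Note that $c_z=\mu+\<d\>$ with $\<d\>=O(\delta)$. Also $\<\Lambda\>=1-1/(2s)+O(N^{-2})$ and $M-1=\frac12t^2[1+O(N^{-2})]$. Equations~(\ref{eq:exp}), (\ref{eq:loc}), (\ref{eq:rem}), and (\ref{eq:mom}) give
\begin{align*}
\<\Lambda\>&\simeq\<\Lambda\>_0+\frac{c^2}{2s^2}+\frac{c^2}{2s^3}+\frac{\mu\<d\>}{s^2},&
(M-1)\<\Lambda\>&\simeq\frac{c^2}{2s^2}-\frac{c^2}{4s^3},\\
t\<\kappa J_x\>&\simeq\frac{c^2}{s^2}+\frac{c^2}{2s^3},&
\mu\<(\eta+\eta')d\>&\simeq\frac{\mu\<d\>}{s^2},\\
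\mu^2\<\eta\>&\simeq\mu^2\<\eta\>_0,&
\mu(M-1)\<\eta'J_z\>&\simeq0 .
\end{align*}
The last term of \eref{eq:E} has expectation $\simeq0$, because $N\,\mathbf 1_{j>N^{3/5}}=\widetilde O(N^{-3})$. Finally, $\<(j+1)^2\>=(1+o(1))\nu$.

Insert these values in \eref{eq:split}. The terms $c^2/s^2$ and $\mu\<d\>/s^2$ cancel. With Eqs.~(\ref{eq:tight}) and (\ref{eq:d}) we obtain
\[
C\le C_\mu-\frac{c^2}{4s^3}+(1+o(1))\frac{c^2}{8s^3}-\frac{\delta}{40N^2}+O\!\left(\frac{\delta}{N^3}\right).
\]
For large $N$ this implies \eref{eq:goal}. \hfill$\square$

\section{The ultimate precision via local measurements}\label{sec:local}

Fix a small $\alpha\in(0,1/10)$ and put $\epsilon=N^{\alpha-1}$. All estimates below are uniform in $g$. If Bob has an estimate $\tilde g$, write $g=\pm\tilde g\,\rme^{-\rmi\vec x\cdot\bm\sigma/2}$. By rotating his measurement axes with $\tilde g$, he effectively receives the remaining spins rotated by $\rme^{-\rmi\vec x\cdot\vec J}$.

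For a product state $\Phi$ of $L$ spins, the variance of $\vec x\cdot\vec J$ is at most $L|\vec x|^2/4$. Hence
\begin{equation}\label{eq:kick}
\bigl\|\rme^{-\rmi\vec x\cdot\vec J}\Phi-\rme^{-\rmi\vec x\cdot\<\vec J\>}\Phi\bigr\|\le\sqrt L\,|\vec x|/2 .
\end{equation}

\subsection{Coarse alignment}

For each of the nine pairs formed by an axis of Alice and an axis of Bob, Alice polarizes $\lceil\sqrt N\rceil$ spins along her axis and Bob measures them along his. This estimates every entry of the rotation matrix. By Hoeffding's inequality, the nearest rotation has $|\vec x|\le\epsilon_0=N^{-1/5}$, except with probability $\exp[-\Omega(N^{1/10})]$.

Suppose that $|\vec x|\le\epsilon_k$, where $\epsilon<\epsilon_k\le\epsilon_0$, and let $L=\lfloor1/\epsilon_k\rfloor$. For each coordinate axis $\vec a$, Alice supplies $\lceil N^{\alpha/2}\rceil$ copies of $(\ket{\vec a}^{\otimes L}+\ket{-\vec a}^{\otimes L})/\sqrt2$. By \eref{eq:kick}, each copy acquires the relative phase $L\,\vec x\cdot\vec a$, up to a norm error $O(\sqrt{\epsilon_k})$.

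Bob measures $\sigma_y\otimes\sigma_x\otimes\cdots\otimes\sigma_x$, defined in the basis $\ket{\pm\vec a}$, one spin at a time. Its mean is $\sin(L\,\vec x\cdot\vec a)+O(N^{-1/10})$. The sample mean is within $N^{-\alpha/5}$ of this value, except with probability $2\exp(-N^{\alpha/10}/2)$. Since $|L\,\vec x\cdot\vec a|\le1$, inverting the sine determines $\vec x$ to within $O(\epsilon_kN^{-\alpha/5})$. After Bob updates $\tilde g$, the residual rotation is at most $\epsilon_{k+1}=\epsilon_kN^{-\alpha/6}$ for large $N$.

After at most $6/\alpha$ rounds we have $|\vec x|\le\epsilon$. The total failure probability is $o(N^{-2})$, and $O(N^{1-\alpha/2})$ spins have been used. The sequence $\epsilon_k$ is fixed in advance, so Alice's state does not depend on any outcome.

\subsection{The sensor and the register}

Fix $\gamma>0$. The lowest Dirichlet eigenvalue of the unit disk is $\zeta^2$. We can therefore choose a smooth real function $A$, compactly supported in the open disk, with $\int A^2=1$ and $\int|\nabla A|^2\le\zeta^2+\gamma$.

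Let $D$ be the power of two with $N^{2\alpha}\le D<2N^{2\alpha}$. The register has basis $\ket{\vec q}$ with $\vec q\in\{-2D,\dots,2D-1\}^2$. The normalized amplitudes in \eref{eq:state} are $A_{\vec q}\propto A(\vec q/D)$.

The sensor has $2m$ spins. For $|\vec q|<D$, let $\phi$ be the azimuth of $\vec q$ (arbitrary for $\vec q=0$), and let $\cos\chi=|\vec q|/D$. The state $\ket{\Phi_{\vec q}}$ consists of $m$ equatorial spins at azimuth $\phi+\chi$ and $m$ at azimuth $\phi-\chi$. Its mean spin is $(m\vec q/D,0)$.

Every unitary on the register is a product of $\mathrm{poly}(D)$ one-qubit and controlled-NOT gates \cite{Barenco}. Any circuit of that size, followed by readout, can be executed by adaptive single-qubit projective measurements on one fixed cluster of $\mathrm{poly}(D)$ qubits with the register as its input \cite{RB}. Alice attaches this cluster. We take $\alpha$ small enough that the register and the cluster together contain at most $\sqrt N$ spins. The sensor takes all the remaining spins, except possibly one, so $2m=N-o(N)$.

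\subsection{Readout and error}

Assume $|\vec x|\le\epsilon$. On the register and the cluster, the rotation differs from the identity by at most $\sqrt N\epsilon/2$ in operator norm. On the sensor we apply \eref{eq:kick} in each of the orthogonal branches. The received state is thus within norm distance $O(\sqrt N\epsilon)=O(N^{\alpha-1/2})$ of
\begin{equation}\label{eq:ideal}
\sum_{\vec q}A_{\vec q}\rme^{-\rmi\bm\theta\cdot\vec q}\ket{\vec q}\ket{\Phi_{\vec q}},\qquad\bm\theta=\frac{m\,\vec x_\perp}{D}=O(N^{-\alpha}),
\end{equation}
with the cluster attached. Here $\vec x_\perp$ consists of the first two components of $\vec x$. We first analyze this ideal state.

Bob measures $\sigma_z$ on every sensor spin. For each outcome string $y$ we have $\<y|\Phi_{\vec q}\>=2^{-m}\rme^{\rmi\beta_{\vec q}(y)}$, with known phases $\beta_{\vec q}(y)$. These measurements commute with the gates that attach the cluster. Bob then uses the cluster to remove the phases $\beta_{\vec q}(y)$ and to measure the register in the Fourier basis. He obtains $\hat{\bm\theta}\in\frac{\pi}{2D}\mathbb Z^2\cap[-\pi,\pi)^2$ with probability
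\[
\frac1{16D^2}\Bigl|\sum_{\vec q}A_{\vec q}\rme^{\rmi\bm\Delta\cdot\vec q}\Bigr|^2,\qquad\bm\Delta=\hat{\bm\theta}-\bm\theta .
\]

Let $\nabla_a$ be the lattice difference in direction $a$. The supports of $\nabla_aA_{\vec q}$ and $\nabla_a^2A_{\vec q}$ lie inside the register, so Parseval's identity gives
\[
\mathbb E\,|1-\rme^{\rmi\Delta_a}|^{2k}=\sum_{\vec q}|\nabla_a^kA_{\vec q}|^2,\qquad k=1,2 .
\]
For $k=1$, the sum over $a$ is $D^{-2}[\int|\nabla A|^2+o(1)]$. For $k=2$ it is $O(D^{-4})$. Moreover $|\Delta_a|\le3.2$ for large $N$, and in this range $\Delta_a^2\le|1-\rme^{\rmi\Delta_a}|^2+|1-\rme^{\rmi\Delta_a}|^4$. The estimate $\hat{\vec x}=D\hat{\bm\theta}/m$ therefore satisfies
\begin{equation}\label{eq:mse}
\mathbb E\,|\hat{\vec x}-\vec x_\perp|^2\le\frac{\zeta^2+\gamma+o(1)}{m^2}.
\end{equation}

Both $\hat{\vec x}$ and $\vec x$ are always $O(N^{2\alpha-1})$. Replacing the ideal state by the actual state changes the left side of \eref{eq:mse} by $O(N^{\alpha-1/2}N^{4\alpha-2})$. This is $o(N^{-2})$ because $\alpha<1/10$.

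Bob's guess $\hat{\vec n}$ is the image of $\vec z$ under $\tilde g\,\rme^{-\rmi(\hat{\vec x},0)\cdot\bm\sigma/2}$. It satisfies $|\hat{\vec n}-\vec n|=|\hat{\vec x}-\vec x_\perp|+O(N^{4\alpha-2})$, and its infidelity is $|\hat{\vec n}-\vec n|^2/4$. Including the failure probability of the coarse alignment, we obtain
\[
1-F\le\frac{\zeta^2+\gamma+o(1)}{N^2}.
\]
Letting $\gamma$ tend to zero sufficiently slowly gives $\limsup N^2(1-F)\le\zeta^2$.

For the converse, averaging an encoding over rotations about $\vec z$ leaves $F$ unchanged and produces a mixture of eigenstates of $J_z$. For such eigenstates, the minimum infidelity over all states and measurements is $(\zeta^2+o(1))/N^2$ \cite{BBBMT}. This proves Theorem~\ref{thm:local}. \hfill$\square$

\end{document}
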